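\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cF}{{\mathcal F}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title[Asymptotics of the non-real transmission eigenvalues]{Asymptotics of the non-real transmission eigenvalues in the degenerate isotropic case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the transmission eigenvalues of a strictly convex analytic planar domain when the difference of the refraction indices vanishes to order $j\ge2$ on the boundary. For arbitrary $c>0$, we show that all large eigenvalues with $|\im\lambda|\ge c|\lambda|^{1/3}$ are given by an explicit Bohr-Sommerfeld formula. No symmetry, genericity or curvature pinching is assumed. In particular, the eigenvalues determine whether the domain is a disc, whatever the medium inside.
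\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider a bounded, simply connected domain $\Omega\subset{\bf R}^2$ with smooth boundary $\Gamma$ and unit inner normal $\nu$, and two strictly positive functions $n_1,n_2\in C^\infty(\overline\Omega)$. The transmission eigenvalues are the numbers $\lambda\ne0$, $\re\lambda\ge0$, for which the system
$$\left\{\begin{array}{ll}
(\Delta+\lambda^2n_\ell)u_\ell=0&\mbox{in }\Omega,\quad \ell=1,2,\\
u_1=u_2,\quad\partial_\nu u_1=\partial_\nu u_2&\mbox{on }\Gamma,
\end{array}\right.\eqno{(1.1)}$$
admits a solution $(u_1,u_2)\neq0$. They are symmetric about the real axis. If $n_1-n_2$ has no zeros on $\Gamma$, they lie in a horizontal strip \cite{V1}. This paper is about the degenerate isotropic case, in which, for some integer $j\ge1$,
$$\partial_\nu^l(n_1-n_2)=0,\quad 0\le l<j,\qquad \partial_\nu^j(n_1-n_2)\neq0\quad\mbox{everywhere on }\Gamma.\eqno{(1.2)}$$
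For $\im\lambda>0$ the eigenvalues are the points where the difference of the two Dirichlet-to-Neumann (DN) maps has a kernel. Under (1.2) this difference is an elliptic pseudodifferential operator of order $-j-1$, holomorphic in $\lambda$, and the eigenvalues are discrete \cite{LV}. We count them with the Gohberg-Sigal multiplicity \cite{GS} of this operator family.

Vodev \cite[Theorem 1.1]{V2} proved, in every dimension, that (1.2) excludes eigenvalues from a region
$$|\im\lambda|\ge C(\re\lambda+1)^{1-\kappa_j},\qquad \kappa_j=2(3j+2)^{-1}.\eqno{(1.3)}$$
In \cite{V3} he enlarged this region by means of a parametrix valid for $|\im\lambda|\ge|\lambda|^{1/3+\epsilon}$. These results say where the eigenvalues are not. Information in the opposite direction has come from radial media. There the radial eigenfunctions produce non-real eigenvalues which leave every strip \cite{CLM}, \cite{CL}, and their asymptotics are known \cite{XYBY}; see also the survey \cite{CV}. We know of no asymptotic formula for the non-real transmission eigenvalues of a medium without symmetry. Our purpose is to prove one.

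We make two assumptions, both at the boundary:
$$\Gamma\mbox{ is real-analytic, and }n_1,n_2\mbox{ extend analytically to a neighbourhood of }\Gamma;\eqno{(1.4)}$$
$$\mbox{the geodesic curvature }\kappa\mbox{ of }\Gamma\mbox{ in the metric }n_1|dx|^2\mbox{ is strictly positive.}\eqno{(1.5)}$$
For $n_1\equiv1$, (1.5) says that $\Gamma$ has positive curvature. Away from $\Gamma$ the difference $n_1-n_2$ may change sign, and both metrics may be trapping. Let $s$ be the arclength on $\Gamma$ and $L$ the length of $\Gamma$ in the metric $n_1|dx|^2$, and put
$$K=\frac1L\int_\Gamma\kappa^{2/3}ds,\qquad F_j(\zeta)=\int_0^\infty v^j\Ai(\zeta+v)^2dv.\eqno{(1.6)}$$
We will see that $F_j$ has infinitely many zeros, all simple and non-real, and that their imaginary parts tend to $0$. Let $\zeta_1,\zeta_2,\dots$ be those in the lower half-plane, ordered so that the numbers
$$y_m=2^{-1/3}K|\im\zeta_m|$$
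are non-increasing.

\begin{Theorem} Assume (1.2) with $j\ge2$, (1.4) and (1.5). Let $y_*>0$ be different from all $y_m$. Then the transmission eigenvalues in the region
$$\{\lambda\in{\bf C}:\re\lambda\ge0,\ \im\lambda\ge y_*|\lambda|^{1/3}\},\eqno{(1.7)}$$
repeated according to multiplicity, consist of a finite set and of two sequences $\lambda^+_{m,p}$, $\lambda^-_{m,p}$, $p\ge p_0$, for each $m$ with $y_m>y_*$. As the integer $p$ tends to infinity,
$$\lambda^\pm_{m,p}=\frac{2\pi p}{L}-2^{-1/3}K\zeta_m\left(\frac{2\pi p}{L}\right)^{1/3}+\cO(p^{-1/3}).\eqno{(1.8)}$$
\end{Theorem}

The index $n_2$ enters (1.8) only through the integer $j$. The theorem gives the optimal eigenvalue-free region, including its constant, for each individual medium of this class.

\begin{corol} Under the same assumptions there are infinitely many non-real transmission eigenvalues, and
$$\limsup_{|\lambda|\to\infty}\frac{|\im\lambda|}{|\lambda|^{1/3}}=\frac{|\im\zeta_1|}{2^{1/3}L}\int_\Gamma\kappa^{2/3}ds,$$
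where $\lambda$ runs over the eigenvalues. The number of eigenvalues in (1.7) with $|\lambda|\le r$ is
$$\pi^{-1}L\,\#\{m:y_m>y_*\}\,r+\cO(r^{1/3}).$$
\end{corol}

\begin{corol} Let two media with $n_1\equiv1$ satisfy the assumptions of Theorem 1.1 with the same $j$, and have the same transmission eigenvalues with multiplicities. If one of the domains is a disc, then the other is a disc of the same radius. Neither index $n_2$ is assumed to be radial or known.
\end{corol}

We do not treat the case $j=1$, in which the two metrics give $\Gamma$ different curvatures and the analogues of the $\zeta_m$ vary along $\Gamma$. Nor do we treat higher dimensions, non-analytic data, or the eigenvalues with $\im\lambda=o(|\lambda|^{1/3})$.

The closest results that we know concern the resonances of strictly convex obstacles. Sj\"ostrand and Zworski \cite{SZ} proved that these form cubic bands, with a Weyl law in each band, if the curvature is pinched; see also \cite{J}. Averages of $\kappa^{2/3}$ appear for analytic obstacles in \cite{BLR} and \cite{S}. Formula (1.8) has the shape of the classical whispering gallery formula \cite{BB}, with the zeros of $F_j$ in place of those of $\Ai$, and the boundary layer expansion behind it is of the same kind.

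The difficulty is that, at height $\im\lambda\sim|\lambda|^{1/3}$, a wave travelling along $\Gamma$ is amplified by factors $\exp(c|\lambda|^{1/3})$ depending on the local curvature. Errors of size $\cO(|\lambda|^{-\infty})$ are therefore not negligible, and a direct inversion of the symbol stops at the constant given by $\max\kappa^{2/3}$ instead of $K$. We remove the amplification by moving the tangential variable into the complex domain, in the manner of Aguilar and Combes \cite{AC}. This can be done only in a collar of $\Gamma$. In Section 3 we compute the symbol of the deformed problem; outside the glancing region the construction follows \cite{V2}, \cite{V3}. In Section 4 we find the eigenvalues of the collar problem. In Section 5 we use exponential weights in the frequency variable to show that the rest of $\Omega$ changes the relevant determinant by less than $\exp(-M|\lambda|^{1/3})$, for every $M$. The proofs are completed in Section 6.

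\section{Basic properties of the Airy integrals and of operators on the circle}

Set $\cF=F_j/\Ai^2$ and, for $c>0$, ${\mathcal D}_c=\{|\im\zeta|\ge c\}\cup\{\re\zeta\ge0\}$. Square roots of $\zeta$ have positive real part.

\begin{lemma} For every $c>0$ and $l\ge0$,
$$(\zeta\partial_\zeta)^l\left(\cF(\zeta)-j!\,(2\sqrt\zeta)^{-j-1}\right)=\cO(|\zeta|^{-(j+2)/2})\quad\mbox{as }\zeta\to\infty\mbox{ in }{\mathcal D}_c.\eqno{(2.1)}$$
The function $F_j$ has infinitely many zeros. They are non-real and simple, and only finitely many lie in ${\mathcal D}_c$.
\end{lemma}

{\it Proof.} The function $u=\Ai^2$ satisfies $u'''=4\zeta u'+2u$. Integration by parts gives
$$F_l'''=4\zeta F_l'-(4l+2)F_l,\qquad F_0'=-u,\qquad F_l'=-lF_{l-1}\quad(l\ge1).\eqno{(2.2)}$$
The span of $\Ai^2$, $\Ai\Ai'$, $\Ai'^2$ over the polynomials is stable under differentiation, so by induction it contains every $F_l$. Thus $\cF$ is a polynomial in $\zeta$ and $\Ai'/\Ai$. The last function has a complete asymptotic expansion in powers of $\zeta^{-1/2}$ in ${\mathcal D}_c$. This is classical for $|\arg\zeta|\le5\pi/6$. In the rest of ${\mathcal D}_c$ it follows from the connection formula expressing $\Ai(\zeta)$ through $\Ai(e^{\pm2\pi i/3}\zeta)$, in which one term is $\cO(e^{-c'|\zeta|^{1/2}})$ times the other. Hence $\cF$ has such an expansion too, and Laplace's method on the positive axis gives its leading term. The expansion may be differentiated, by Cauchy's inequalities on discs of fixed radius. This proves (2.1), and shows that ${\mathcal D}_c$ contains finitely many zeros.

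It also follows that $F_j$ is entire of order exactly $3/2$. This is not an integer, so there are infinitely many zeros. None is real, since $F_j>0$ on ${\bf R}$. Finally, $H=u^{(j+1)}$ satisfies $H'''=4\zeta H'+(4j+6)H$. Together with (2.2) this shows that
$$F_j''H-F_j'H'+F_jH''-4\zeta F_jH$$
is constant. The constant is $0$, as one sees at $+\infty$. At a multiple zero of $F_j$ we have $F_j''\ne0$ by (2.2), and hence $H=0$. But $u$ is a real entire function of order less than $2$ with only real zeros. By Laguerre's theorem \cite[Section 2.8]{B}, all its derivatives have only real zeros. So $F_j$ has no multiple zeros.
\eproof

Let ${\bf T}={\bf R}/2\pi{\bf Z}$ and $e_p(\sigma)=e^{ip\sigma}$. To a sequence ${\sf a}=({\sf a}_p)_{p\in{\bf Z}}$ in $C^\infty({\bf T})$ we associate the operator $\Op({\sf a})e_p={\sf a}_pe_p$. Its matrix entries are $\widehat{{\sf a}_p}(q-p)$, so Schur's test gives
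$$\|\Op({\sf a})\|_{L^2\to L^2}\le C\sup_p\|{\sf a}_p\|_{C^2}.\eqno{(2.3)}$$
If ${\sf a}$ depends on a small parameter $h$, we write ${\sf a}\in{\mathcal S}$ when, for every $l$,
$$\sup_p\|{\sf a}_p\|_{C^l}=\cO(1),\qquad\sup_p\|{\sf a}_{p+1}-{\sf a}_p\|_{C^l}=o(1),\qquad h\to0.$$

\begin{lemma} If ${\sf a},{\sf b}\in{\mathcal S}$, then $\Op({\sf a})\Op({\sf b})=\Op({\sf ab})+o(1)$ in operator norm. If ${\sf a}\in{\mathcal S}$ and $|{\sf a}|\ge c>0$, then $\Op({\sf a})$ has a uniformly bounded inverse for small $h$.
\end{lemma}

{\it Proof.} The difference has the symbol $\sum_l\widehat{{\sf b}_p}(l)e_l({\sf a}_{p+l}-{\sf a}_p)$, whose $C^2$ norm is at most $o(1)\sum_l\langle l\rangle^3|\widehat{{\sf b}_p}(l)|$. Apply (2.3). The second assertion follows on taking ${\sf b}=1/{\sf a}$.
\eproof

\section{The parametrix construction}

Multiplying $n_1,n_2$ by $(2\pi/L)^2$ and $\lambda$ by $L/2\pi$, we may assume that $L=2\pi$. Identify ${\bf R}^2$ with ${\bf C}$, and let $\Theta(s)$, $s\in{\bf T}$, be the positively oriented parametrization of $\Gamma$ by the arclength $s$. By (1.4), the map $(x,s)\mapsto\Theta(s+ix)$ gives conformal coordinates in a collar $0\le x\le\delta$. In them the equations (1.1) become $(\partial_x^2+\partial_s^2+\lambda^2N_\ell)u_\ell=0$, with analytic coefficients satisfying
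$$N_\ell=1-xV_\ell(x,s),\quad V_\ell(0,s)=2\kappa(s),\quad N_2-N_1=x^j\mu(x,s),\quad\mu_0(s):=\mu(0,s)\ne0.$$
We take $\delta$ so small that $N_\ell\ge1/2$ and $V_\ell>0$. Put
$$\alpha=\kappa^{2/3}/K,\qquad{\sf c}=\mu_0(2\kappa)^{-(j+1)/3}.$$
Since $\alpha$ has mean value $1$, there is a real analytic function $g$ on ${\bf T}$ with $g'=\alpha-1$.

From now on $h^{-1}$ is a large integer, $\hbar=h^{1/3}$, and
$$\lambda=h^{-1}+\hbar^{-1}w,\qquad y=\im w,\qquad z=(h\lambda)^2=(1+\hbar^2w)^2.$$
We put $T\phi=h\partial_x(u_2-u_1)|_{x=0}$, where $u_\ell$ solves the $\ell$-th equation in $\Omega$ with boundary value $\phi$. Up to a non-vanishing factor, $T$ is the difference of the DN maps.

For bounded $\tau\in{\bf C}$, with $t=\im\tau$, let $\gamma=\gamma_\tau$ be the flow of $g(s)\partial_s$ at the complex time $\hbar^2\tau$. In $C^\infty({\bf T})$ we have
$$\gamma(\sigma)=\sigma+\hbar^2\tau g(\sigma)+\cO(\hbar^4),\qquad a:=1/\gamma'=1-\hbar^2\tau(\alpha-1)+\cO(\hbar^4).$$
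Writing $\partial_s$ for $a\partial_\sigma$, we introduce on $(0,\delta)\times{\bf T}$ the deformed operators
$$P_\ell=-h^2\partial_x^2-h^2\partial_s^2-zN_\ell(x,\gamma(\sigma)).$$
The collar operator is $T_c^\tau\phi=h\partial_x(u_2-u_1)|_{x=0}$, where now $P_\ell u_\ell=0$, $u_\ell|_{x=0}=\phi$ and $u_\ell|_{x=\delta}=0$.

Fix $Y_0=\min(y_*,1)/4$ and $Y_1=(y_1+1)\max\alpha+1$. Let ${\mathcal K}$ be the set of $(w,\tau)$ with
$$|\re w|\le1,\quad Y_0\le y\le Y_1,\quad|\re\tau|\le1,\quad-c_0\le t\le y+c_0.$$
Here $0<c_0<1/2$ is chosen so small that
$$y+t(\alpha-1)\ge c>0\quad\mbox{on }{\mathcal K}\times{\bf T}.\eqno{(3.1)}$$
This is possible because the left-hand side is affine in $t$, and equals $y$ at $t=0$ and $y\alpha$ at $t=y$.

\begin{lemma} If $\delta$ is small enough, then for $(w,\tau)\in{\mathcal K}$ and small $h$ the Dirichlet realization of $P_\ell$ is invertible. Its inverse is $\cO(h^{-C_l}):H^l\to H^{l+2}$ for every $l\ge0$.
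\end{lemma}

{\it Proof.} For $u\in H_0^1$,
$$\langle P_\ell u,u\rangle=\|hu_x\|^2+\int a^2|hu_\sigma|^2-z\int N_\ell(x,\gamma)|u|^2+\cO(h\hbar^2)\|hu_\sigma\|\|u\|.$$
By (3.1) we can take $\vartheta=2y-c'$, with a small $c'>0$, so that $\vartheta$ and $\vartheta+2t(\alpha-1)$ have a positive lower bound. Since $N_\ell=1$ at $x=0$, we have $\im N_\ell(x,\gamma)=\cO(\delta\hbar^2)$. Hence, for small $\delta$,
$$-\im\big(e^{-i\hbar^2\vartheta}\langle P_\ell u,u\rangle\big)\ge c\hbar^2(\|h\nabla u\|^2+\|u\|^2).$$
The Lax-Milgram lemma and elliptic regularity complete the proof.
\eproof

We fix such a $\delta$. In the rest of this section we consider two regimes at once:
\begin{itemize}
\item[(A)] $(w,\tau)\in{\mathcal K}$ and $\theta=\hbar^2$. The letter $T$ stands for $T_c^\tau$ or, if $\tau=0$, for either $T_c^0$ or the operator $T$ of the domain $\Omega$.
\item[(B)] $\tau=0$, $|\re w|\le1$, $Y_1-1\le y\le h^{\kappa_j/2}\hbar^{-2}$ and $\theta=\hbar^2y$. Here $T$ is the operator of $\Omega$.
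\end{itemize}
The Dirichlet problems in $\Omega$ obey the bounds of Lemma 3.1 as well, since $\im z\ge c\hbar^2$. Thus, in all cases, if $\widetilde u_1,\widetilde u_2$ are supported in $x<\delta$ and equal $\phi$ at $x=0$, then
$$\|T\phi-h\partial_x(\widetilde u_2-\widetilde u_1)|_{x=0}\|_{C^l}\le Ch^{-C_l}\sum_\ell\|P_\ell\widetilde u_\ell\|_{H^{l+1}}.\eqno{(3.2)}$$

We begin with the glancing region. Let $\phi,\phi^{-1}$ be uniformly bounded smooth functions, and define $k$ by $h\partial_s\phi=ik\phi$. Put $\omega=(k^2-z)/\hbar^2$. Suppose that, for some $\Lambda\ge1$,
$$k=\cO(1),\quad\partial_\sigma^lk=\cO(\hbar^2)\ \ (l\ge1),\quad\im\omega\le-c,\quad|\omega|+\theta\hbar^{-2}\le C\Lambda.\eqno{(3.3)}$$
Let $L_0=-\partial_v^2+\omega(\sigma)+2\kappa(\sigma)v$ on $v>0$. Let $b_0,b_1,d_0,d_1$ be the decaying solutions of
$$\begin{array}{ll}L_0b_0=0,& L_0b_1=2ik\partial_\sigma b_0,\\[2pt]
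L_0d_0=\mu_0v^jb_0,\qquad& L_0d_1=2ik\partial_\sigma d_0+\mu_0v^jb_1,\end{array}\eqno{(3.4)}$$
with $b_0=1$ and $b_1=d_0=d_1=0$ at $v=0$.

\begin{lemma} For every $l$ there is $M_l$ such that, in $C^l({\bf T})$,
$$\phi^{-1}T\phi=\hbar^{2j-1}\left({\sf c}\,\cF(\zeta)+\hbar\,\partial_vd_1|_{v=0}+\cO(\hbar^2\Lambda^{M_l})\right),\qquad\zeta=(2\kappa)^{-2/3}\omega,$$
and $\partial_vd_1|_{v=0}=\cO(\Lambda^{M_l})$.
\end{lemma}

{\it Proof.} Let ${\mathcal P}$ be the class of functions of $(v,\sigma)$, smooth in $\sigma$ and of Schwartz class in $v\ge0$, each of whose seminorms is bounded by some power of $\Lambda$. The Dirichlet inverse of $L_0$ preserves ${\mathcal P}$. Indeed, the imaginary part of $\langle L_0f,f\rangle$ gives $\|f\|\le C\|L_0f\|$. The real parts of $\langle L_0f,v^nf\rangle$, $n=0,1,\dots$, then bound $\|v^{(n+1)/2}f\|$ and $\|v^{n/2}f'\|$ by induction, because $\kappa>0$. Higher derivatives in $v$ come from the equation, and those in $\sigma$ from differentiating it. In particular, $b_0=e^{-v}-L_0^{-1}L_0e^{-v}\in{\mathcal P}$.

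Put $x=\hbar^2v$, $u_1=\phi b$ and $u_2=\phi(b+\hbar^{2j-2}d)$, and extend $V_1,\mu$ to $x\ge0$ with bounded derivatives. Since $j\ge2$, the equations $P_\ell u_\ell=0$ take the form
$$L_0b=2i\hbar k\partial_\sigma b+\hbar^2E_1b,\qquad L_0d=\mu_0v^jb+2i\hbar k\partial_\sigma d+\hbar^2(E_2b+E_3d).$$
Here the $E_i$ are differential operators in $\sigma$. Their coefficients, with all derivatives, are bounded by polynomials in $v$ and $\Lambda$. By iteration we find $b=\sum_{n<M}\hbar^nb_n$ and $d=\sum_{n<M}\hbar^nd_n$, with terms in ${\mathcal P}$ beginning as in (3.4), which solve the system modulo $\hbar^M{\mathcal P}$. Cutting off at $x\sim\delta/2$ makes an error of the same kind. We take $M$ large, depending only on $l$ and $j$, and use (3.2). Finally, $b_0=\Ai(\zeta+(2\kappa)^{1/3}v)/\Ai(\zeta)$, and Green's formula gives
$$\partial_vd_0|_{v=0}=\mu_0\int_0^\infty v^jb_0^2\,dv={\sf c}\,\cF(\zeta).$$
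\eproof

For $p\in{\bf Z}$ put
$$\xi=hp,\qquad k=\xi a,\qquad\rho^2=z-k^2,\qquad r=r_p=(|1-\xi^2|+\theta)^{1/2}.$$
We have $\im\rho^2=2\hbar^2(y+\xi^2t(\alpha-1))+o(\theta)$ for bounded $\xi$. By (3.1), $\im\rho^2\ge c\theta$ for $\xi^2\le1+c$, while $\re\rho^2<0$ for $\xi^2\ge1+c$. So we may choose $\im\rho>0$, and then
$$|\rho|\sim r,\quad\partial_\sigma^l\rho=\cO(r),\quad\im\rho\ge c\beta r,\qquad\beta:=\left\{\begin{array}{ll}\theta/r^2,&|\xi|\le1,\\1,&|\xi|>1.\end{array}\right.\eqno{(3.5)}$$
Define the Fourier multiplier $Je_p=h^{-j}r_p^{j+1}e_p$ and the symbol
$$f_p(\sigma)={\sf c}(\sigma)(r_p/\hbar)^{j+1}\cF(\zeta),\qquad\zeta=-(2\kappa)^{-2/3}\rho^2/\hbar^2.$$
Here $\zeta\in{\mathcal D}_c$, $|\zeta|\sim r^2/\hbar^2$ and $\partial_\sigma^l\zeta=\cO(|\zeta|)$. Replacing $p$ by $p+1$ changes $r^2$ and $\rho^2$ by $\cO(\hbar r^2)$. Hence $(f_p)\in{\mathcal S}$ by (2.1), and $|f_p|\ge c$ when $r_p/\hbar$ is large.

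\begin{Theorem} In both regimes $\cT:=TJ=\Op({\sf t})$, where ${\sf t}\in{\mathcal S}$ and, for every $l$, $\sup_p\|{\sf t}_p-f_p\|_{C^l}\to0$ as $h\to0$, uniformly in $w$ and $\tau$.
\end{Theorem}

{\it Proof.} By definition ${\sf t}_p=h^{-j}r^{j+1}e_p^{-1}Te_p$. Fix $l$. If $r\le h^{1/3-\epsilon}$, we apply Lemma 3.2 with $\phi=e_p$ and $\Lambda=r^2/\hbar^2\le h^{-2\epsilon}$. It gives ${\sf t}_p-f_p=\cO(\hbar\Lambda^{M_l+j+1})$ in $C^l$. We fix $0<\epsilon<1/3$ so small that this is $o(1)$.

Now let $r\ge h^{1/3-\epsilon}$. Put $X=\min(r^2,1)$, $\widetilde h=h/(rX)$ and $x=Xv$. We look for $u_\ell=e_p\exp(i\Psi(v,\sigma)/\widetilde h)$ with $\Psi|_{v=0}=0$. The equation $P_\ell u_\ell=0$ reads
$$\begin{array}{rl}\Psi_v^2-i\widetilde h\Psi_{vv}=&\displaystyle\frac{\rho^2}{r^2}+z\frac{N_\ell(Xv,\gamma)-1}{r^2}-\frac{2kX}{r}\partial_s\Psi-X^2(\partial_s\Psi)^2\\[8pt]&\displaystyle+\,i\widetilde h\Big(\frac Xr\partial_sk+X^2\partial_s^2\Psi\Big).\end{array}\eqno{(3.6)}$$
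All coefficients are uniformly bounded in $C^\infty$. We solve (3.6) by a formal series $\sum_{n\ge1,\,n'\ge0}\Psi_{nn'}(\sigma)v^n\widetilde h^{n'}$ with $\Psi_{10}=\rho/r$. For $(n,n')\ne(1,0)$, the coefficient of $v^{n-1}\widetilde h^{n'}$ in (3.6) expresses
$$2n(\rho/r)\Psi_{nn'}-in(n+1)\Psi_{n+1,n'-1}$$
through the data and the terms of total degree less than $n+n'$. So the $\Psi_{nn'}$ are determined by induction, and they are bounded in $C^\infty$.

Moreover, $\im\Psi_{n0}=\cO(\beta)$. This needs proof only if $|\xi|\le1$ and $\beta$ is small. In that case $\rho/r=1+\cO(\beta)$ in $C^\infty$, and all other coefficients in the recursion with $n'=0$ have imaginary part $\cO(\beta)$ in $C^\infty$. The recursion preserves this property.

Truncate the series at total degree $M$. The error in (3.6) is then $\cO((v+\widetilde h)^M)$. Since $\widetilde h/\beta\le C\hbar/r=o(1)$, (3.5) gives, for some $0<v_0<\delta/2$,
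$$\im\Psi\ge c\beta v-C\beta v^2-C\widetilde hv\ge c\beta v/2,\qquad0\le v\le v_0.$$
Cutting off at $v\sim v_0$, we obtain functions $\widetilde u_\ell$ with
$$\|P_\ell\widetilde u_\ell\|_{H^{l+1}}\le C(\langle\xi\rangle/h)^{C_l}(\hbar/r)^{M-l-1},$$
where $C_l$ does not depend on $M$. As $\hbar/r\le C(h/\langle\xi\rangle)^\epsilon$, the error in (3.2) is $\cO((h/\langle\xi\rangle)^{M'})$, with $M'$ as large as we wish.

It remains to compare the two series. For $\ell=2$, equation (3.6) has the additional term $zX^jr^{-2}v^j\mu(Xv,\gamma)$. Hence the differences $\delta\Psi_{nn'}$ of the coefficients are all $\cO(X^jr^{-2})$, and they vanish for $n+n'\le j$. The polynomial $E=\sum_{n+n'=j+1}n\,\delta\Psi_{nn'}v^{n-1}\widetilde h^{n'}$ satisfies
$$2(\rho/r)E-i\widetilde hE_v=zX^jr^{-2}\mu(0,\gamma)v^j.$$
Therefore $E|_{v=0}=zX^jr^{-2}\mu(0,\gamma)\,j!\,(i\widetilde h)^j(r/2\rho)^{j+1}$. Since $h\partial_x\widetilde u_\ell=ir\Psi_ve_p$ at $x=0$, we get
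$${\sf t}_p=\mu_0\,j!\,(-2i\rho/r)^{-j-1}+o(1)\quad\mbox{in }C^l.$$
By (2.1), $f_p$ has the same form, because $\sqrt\zeta=-i(2\kappa)^{-1/3}\rho/\hbar$.
\eproof

Put $\eta_p=\hbar(|p|-h^{-1})$. In regime (A), for bounded $\eta_p$, we have $f_p=f(\sigma,\eta_p;w,\tau)+o(1)$ in $C^\infty$, where
$$f={\sf c}\,(1+2|\eta|)^{(j+1)/2}\cF(\zeta),\qquad\zeta=\frac{2^{1/3}}{K\alpha}\big(\eta-w-\tau(\alpha-1)\big).\eqno{(3.7)}$$
In particular,
$$\im\zeta=-2^{1/3}K^{-1}\big(t+(y-t)/\alpha\big).\eqno{(3.8)}$$
For $t=y$ this does not depend on $\sigma$, which is the purpose of the deformation.

\section{The eigenvalues of the collar problem}

In this section and the next we are in regime (A), and we write $\cT_c^\tau=T_c^\tau J$. The operator $J$ does not depend on $(w,\tau)$. The family $\cT_c^\tau$ is holomorphic in $(w,\tau)$, since it is bounded and has holomorphic matrix entries.

Take $\chi_0\in C_0^\infty({\bf R};[0,1])$ equal to $1$ on a large interval, take a large constant $Y$, and put $Q^\tau=\Op({\sf q})$ with
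$${\sf q}_p=f(\sigma,\eta_p;w+iY\chi_0(\eta_p),\tau)-f(\sigma,\eta_p;w,\tau).$$
This operator is holomorphic in $(w,\tau)$. It annihilates $e_p$ unless $\eta_p\in{\rm supp}\,\chi_0$, so its rank is $\cO(\hbar^{-1})$. By Lemma 2.1 and (3.8) we have $|{\sf t}+{\sf q}|\ge c$. Thus $\cT_c^\tau+Q^\tau$ has a uniformly bounded inverse, and we can define
$$D_c^\tau(w)=\det\left(I-(\cT_c^\tau+Q^\tau)^{-1}Q^\tau\right),\qquad|D_c^\tau|\le e^{C/\hbar}.\eqno{(4.1)}$$
The zeros of $D_c^\tau$ are the points where $T_c^\tau:H^{-j-1}\to L^2$ is not invertible, with their Gohberg-Sigal multiplicities. For $\tau=0$ the corresponding values of $\lambda$ do not depend on $h$. We call them the collar eigenvalues.

If $y\ge Y_1-1$ and $t\le y$, then (3.8) shows that $\im\zeta\le\im\zeta_1-c$. Hence $\cT_c^\tau$ itself has a uniformly bounded inverse. Since $1/D_c^\tau=\det(I+(\cT_c^\tau)^{-1}Q^\tau)$, we get
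$$|D_c^\tau(w)|\ge e^{-C/\hbar}\quad\mbox{for }y\ge Y_1-1,\ t\le y.\eqno{(4.2)}$$

\begin{lemma} Let $Y_0<t<Y_1$. Then $D_c^{it}$ and $D_c^0$ have the same zeros, with the same multiplicities, in the rectangle $|\re w|<1$, $\max(Y_0,t-c_0/2)<y<Y_1$.
\end{lemma}

{\it Proof.} For $\tau$ near the segment $[0,it]$, the function $D_c^\tau$ is holomorphic in this rectangle, and by (4.2) it is not identically zero. For small real $t'$ we have $\gamma_{\tau+t'}=\gamma_\tau\circ\gamma_{t'}$, where $\gamma_{t'}$ is a diffeomorphism of ${\bf T}$. So $T_c^{\tau+t'}$ is conjugate to $T_c^\tau$, and the two determinants have the same zeros. Take a circle free of zeros for one value of $\tau$. The power sums of the zeros inside it are holomorphic in $\tau$ near that value and constant in the real direction. Hence they are constant. The multiplicity of each point $w$ is therefore locally constant in $\tau$.
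\eproof

Now let $t$ belong to a compact interval $I\subset(Y_0,Y_1)$, and take
$$\tau=it,\qquad w=it+\hbar w',\qquad|w'|\le2.$$
Put $Z(\eta)=2^{1/3}K^{-1}(\eta-w)$.

\begin{lemma} For each zero $\zeta_m$ and each sign there is a non-vanishing ${\sf A}\in C^\infty({\bf T})$, independent of $h$ and $w$, such that the functions
$$\phi_p={\sf A}\exp\left(\pm ip(\sigma+g)\mp i(h^{-1}+w')g\right),\qquad p>0,$$
satisfy, in $C^2({\bf T})$ and uniformly for bounded $\eta_p$,
$$\phi_p^{-1}T_c^\tau\phi_p=\hbar^{2j-1}{\sf c}\left(\cF(Z(\eta_p))+\cO\big(\hbar|Z(\eta_p)-\zeta_m|+\hbar^2\big)\right).$$
\end{lemma}

{\it Proof.} Write $Z=Z(\eta_p)$. For $\phi=\phi_p$ we compute
$$\pm k-h\lambda=\hbar^2\alpha(\eta_p-w)\mp ih{\sf A}'/{\sf A}+\cO(\hbar^4).$$
So (3.3) holds with $\Lambda=1$, and in Lemma 3.2
$$\zeta=Z\mp2^{1/3}i\hbar\kappa^{-2/3}{\sf A}'/{\sf A}+\cO(\hbar^2).$$
In computing $d_1$ we may replace $\zeta$ by the constant $Z$ and $k$ by $\pm1$, with an error $\cO(\hbar)$. In the variable $u=(2\kappa)^{1/3}v$ we then have $L_0=(2\kappa)^{2/3}(-\partial_u^2+Z+u)$. Equations (3.4) give successively
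$$b_0=B_0,\qquad b_1=\kappa^{-2/3}\frac{\kappa'}\kappa B_1,\qquad d_0=\frac{\mu_0B_2}{(2\kappa)^{(j+2)/3}},$$
$$d_1=\frac{\mu_0\kappa^{-2/3}}{(2\kappa)^{(j+2)/3}}\Big(\frac{\mu_0'}{\mu_0}B_3+\frac{\kappa'}\kappa B_4\Big).$$
The $B_i$ depend only on $(Z,u)$ and the sign, and are holomorphic in $\im Z<0$. With $G_i(Z)=\partial_uB_i|_{u=0}$, the quotient $\phi_p^{-1}T_c^\tau\phi_p/(\hbar^{2j-1}{\sf c})$ therefore equals
$$\cF(Z)+\hbar\kappa^{-2/3}\Big(\mp2^{1/3}i\cF'(Z)\frac{{\sf A}'}{\sf A}+G_3(Z)\frac{\mu_0'}{\mu_0}+G_4(Z)\frac{\kappa'}\kappa\Big)+\cO(\hbar^2).$$
By Lemma 2.1, $\cF'(\zeta_m)\ne0$. So we can choose ${\sf A}=|\mu_0|^{a_1}\kappa^{a_2}$, with $a_1,a_2\in{\bf C}$, so that the large bracket vanishes identically when $Z=\zeta_m$.
\eproof

For $y_m\ge Y_0$ and $p\ge1$, let $\Delta_{m,p}(R)$ be the open disc with centre $p-2^{-1/3}K\zeta_mp^{1/3}$ and radius $Rp^{-1/3}$. Let $\Delta(R)$ be the union of these discs. Far from the origin, a component of $\Delta(R)$ contains at most one disc for each $m$, so its diameter is $\cO(p^{-1/3})$.

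\begin{prop} There is $R>0$ with the following property. In the region where $\re\lambda$ is large and $\im\lambda/(\re\lambda)^{1/3}\in I$, all collar eigenvalues belong to $\Delta(R)$. Each component of $\Delta(R)$ lying in this region contains twice as many collar eigenvalues as discs.
\end{prop}

{\it Proof.} Enlarge $I$ slightly. Every point of the region corresponds to some $h$, $t\in I$ and $|w'|\le1/2$. By Lemma 4.1 it suffices to study $\cT=\cT_c^{it}$ for $|w'|\le2$. By compactness we may assume that $t$ is close to a fixed $t_0$.

Let $m$ run over the finite, possibly empty, set of indices with $y_m=t_0$. The numbers $2^{-1/3}K\re\zeta_m$ are distinct. Choose $\chi_m\in C_0^\infty({\bf R};[0,1])$ equal to $1$ near the $m$-th of them. Choose also $\widetilde\chi_m\in C_0^\infty({\bf R})$ equal to $1$ on ${\rm supp}\,\chi_m$, with pairwise disjoint supports. For $t$ close to $t_0$ and small $h$ we have $|Z-\zeta_m+i\chi_m|\ge c$ on ${\bf R}$.

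For each $m$ and each sign put
$$Uu={\sf A}e^{\mp i(h^{-1}+w')g}\,u(\sigma+g(\sigma)),\qquad\Pi[\psi]=U\psi\big(\hbar(\pm D_\sigma-h^{-1})\big)U^{-1}.$$
The operators $U^{\pm1}$ are uniformly bounded on $L^2$, and $Ue_{\pm p}=\phi_p$. After conjugation by $e^{\pm i\sigma/h}$, $U$ becomes a fixed change of variable followed by multiplication by a function bounded in $C^\infty$. So the change of variables formula for $\hbar$-pseudodifferential operators \cite[Chapters 9 and 14]{Z} applies. For $\psi$ in a bounded subset of $C_0^\infty$ it shows that the symbol of $\Pi[\psi]$ at the frequency $q$ is
$$\psi(\eta/\alpha(\sigma))+\cO(\hbar\langle\eta\rangle^{-\infty})\quad\mbox{in }C^\infty({\bf T}),\qquad\eta=\hbar(\pm q-h^{-1}).\eqno{(4.3)}$$
In particular, $\hbar^{2j-1}\Pi[\psi]J=\cO(1)$. Also, the product of two operators $\Pi[\widetilde\chi_m]$ with different labels $(m,\pm)$ is $\cO(\hbar^\infty)$, because their microsupports are disjoint. Define
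$$B_{m,\pm}=I-\Pi\Big[\frac{i\chi_m}{Z-\zeta_m+i\chi_m}\Big],\qquad{\mathcal B}=J^{-1}\Big(\prod_{m,\pm}B_{m,\pm}\Big)J,$$
$$\widetilde\cT=\cT+\hbar^{2j-1}\sum_{m,\pm}{\sf c}\,\Pi\Big[\frac{i\chi_m\cF(Z)}{Z-\zeta_m}\Big]J.$$
These operators are holomorphic in $w'$. The operator ${\mathcal B}-I$ has finite rank, and $\det{\mathcal B}$ has one zero for each $(m,\pm,p)$, at the point where $Z(\eta_p)=\zeta_m$. In terms of $\lambda$, this is the point
$$\lambda=p-2^{-1/3}K\zeta_m\hbar^{-1}.\eqno{(4.4)}$$
By (3.7) and (4.3), for bounded $\eta$ the symbol of $\widetilde\cT$ is, up to $o(1)$,
$${\sf c}\,(1+2|\eta|)^{(j+1)/2}\cF(\zeta)\Big(1+\sum_m\frac{i\chi_m(\eta/\alpha)}{\zeta-\zeta_m}\Big),\qquad\zeta=Z(\eta/\alpha).$$
The zeros $\zeta_m$ are simple, so this function is bounded away from $0$. For large $|\eta|$ the symbol is $f_p+o(1)$. By Lemma 2.2, $\widetilde\cT^{-1}=\cO(1)$.

Suppose now that $|Z(\eta_p)-\zeta_m|\ge M\hbar^2$ for all $m$ and $p$. Then
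$$B_{m,\pm}^{-1}-I=\Pi[i\chi_m/(Z-\zeta_m)]=\cO(\hbar^{-2}).$$
We apply Lemma 4.2 to each $\phi_p$ and use (2.3) in the variable $\sigma+g(\sigma)$. This gives
$$T_c^\tau(B_{m,\pm}^{-1}-I)=\hbar^{2j-1}\Big({\sf c}\,\Pi\Big[\frac{i\chi_m\cF(Z)}{Z-\zeta_m}\Big]+\cO(\hbar+M^{-1})\,\Pi[\widetilde\chi_m]\Big).$$
Each $B_{m,\pm}^{-1}-I$ is unchanged when multiplied on either side by its own $\Pi[\widetilde\chi_m]$. So the cross terms in the product of the $B_{m,\pm}^{-1}$ are negligible, and
$$\cT{\mathcal B}^{-1}=\widetilde\cT+\cO(\hbar+M^{-1}).$$
For large fixed $M$ we obtain $\|(\cT-\widetilde\cT{\mathcal B})(\widetilde\cT{\mathcal B})^{-1}\|<1$. The points (4.4) with $|w'|\le3$ have $p=h^{-1}+\cO(\hbar^{-1})$, so they are within $\cO(\hbar)$ of the centres of the discs $\Delta_{m,p}$. Hence, for large $R$, the last inequality holds outside $\Delta(R)$. The operator version of Rouch\'e's theorem \cite{GS} finishes the proof.
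\eproof

\section{Exponential estimates}

We now take $\tau=0$ and drop it from the notation. Let $\cT=TJ$ be the operator of the domain $\Omega$, and define $D(w)$ by (4.1) with $\cT$ in place of $\cT_c$. Its zeros correspond to the transmission eigenvalues, with multiplicities, since the kernel of $T$ consists of smooth functions. Let ${\mathcal R}$ be the rectangle $|\re w|<1$, $Y_0<y<Y_1$.

\begin{prop} For every $M>0$ we have $|D-D_c|\le e^{-M/\hbar}$ in ${\mathcal R}$, provided $h$ is small enough.
\end{prop}

The reason is that an almost glancing ray needs an arbitrarily long time to cross the collar. To exploit this we use a logarithmic weight. Fix $0<c_1<1/2$ with $c_1\le\delta\min V_\ell/4$ for $\ell=1,2$. For $0<\epsilon<c_1$ and $\nu_0>0$ put
$$\varpi_p=\min\big(|1-(hp)^2|+\epsilon,\,c_1\big),\qquad\Phi_p=\nu_0\log(\varpi_p/c_1)\le0.$$
Let $W$ and $\varpi$ be the Fourier multipliers $We_p=e^{\Phi_p/\hbar}e_p$ and $\varpi e_p=\varpi_pe_p$. The inequality $|\log(A/B)|\le|A-B|/\sqrt{AB}$ gives
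$$\hbar^{-1}|\Phi_q-\Phi_p|\le3\nu_0\hbar^2|q-p|(\varpi_p\varpi_q)^{-1/2}.\eqno{(5.1)}$$
Below, $h$ is always small depending on $\epsilon$.

\begin{lemma} There is $\nu_0>0$, independent of $\epsilon$, with the following property. If $P_\ell u=0$, $u|_{x=0}=e_p$ and $u|_{x=\delta}=0$, then
$$\|W^\vartheta u\|_{H^2}\le h^{-C}\langle p\rangle^2e^{\vartheta\Phi_p/\hbar},\qquad-2\le\vartheta\le2.\eqno{(5.2)}$$
\end{lemma}

{\it Proof.} We have $\widetilde P:=W^\vartheta P_\ell W^{-\vartheta}=P_\ell+zxE(x)$, where $E=W^\vartheta V_\ell W^{-\vartheta}-V_\ell$. The Fourier coefficients of $V_\ell$ decay exponentially. So by (5.1) the entries of $E$ are bounded by $C\nu_0\hbar^2e^{-c|q-p|}(\varpi_p\varpi_q)^{-1/2}$, with $C$ independent of $\epsilon$. Let $v\in H^2\cap H^1_0$. Taking the imaginary part of $\langle\widetilde Pv,v\rangle$ and using Schur's test, we get
$$c\hbar^2\|v\|^2\le\|\widetilde Pv\|\|v\|+C\nu_0\hbar^2\|x^{1/2}\varpi^{-1/2}v\|^2.\eqno{(5.3)}$$
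Next we take the real part of $\langle\widetilde Pv,\varpi^{-1}v\rangle$. We have $((hp)^2-1)/\varpi_p\ge-1/c_1$ and $V_\ell\ge c$. The operators $z-1$, $E$ and $[V_\ell,\varpi^{-1/2}]$ are $\cO_\epsilon(\hbar^2)$. Hence
$$\|x^{1/2}\varpi^{-1/2}v\|^2\le C\|v\|^2+C_\epsilon\|\widetilde Pv\|\|v\|,$$
again with $C$ independent of $\epsilon$. For small $\nu_0$, this and (5.3) imply $\|v\|\le C\hbar^{-2}\|\widetilde Pv\|$. Elliptic regularity then gives $\|v\|_{H^2}\le h^{-C}\|\widetilde Pv\|$. We apply this to $v=W^\vartheta(u-(1-x/\delta)e_p)$.
\eproof

\begin{lemma} With this $\nu_0$ we have
$$\|W(\cT_c+Q)^{-1}W^{-1}\|+\|WQW^{-1}\|\le C,\qquad\|(\cT-\cT_c)W^{-1}\|\le h^{-C}.\eqno{(5.4)}$$
\end{lemma}

{\it Proof.} The symbol of $Q$ is analytic in $\sigma$, uniformly in $p$. So its entries decay exponentially off the diagonal, and (5.1) gives $WQW^{-1}=Q+o(1)$. Let $A_{qp}$ be the entries of $\cT_c$. Theorem 3.3, and (5.2) with $\vartheta=\pm2$, give the two bounds
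$$|A_{qp}|\le C_l\langle q-p\rangle^{-l}\quad\mbox{for all }l,\qquad|A_{qp}|\le(\langle p\rangle/h)^Ce^{-2|\Phi_q-\Phi_p|/\hbar}.$$
Consider $A_{qp}(e^{(\Phi_q-\Phi_p)/\hbar}-1)$. If $|q-p|\le\hbar^{-1}$, it is $\cO_\epsilon(\hbar)\langle q-p\rangle^{-2}$ by (5.1). If $|q-p|>\hbar^{-1}$ and $\Phi_q\ne\Phi_p$, then $\min(|p|,|q|)\le2/h$, so $\langle p\rangle/h\le C|q-p|^6$. In that case the geometric mean of the two bounds shows that the expression is $\cO(|q-p|^{-\infty})$. By Schur's test $W\cT_cW^{-1}=\cT_c+o(1)$, and the first estimate follows.

On the frequencies with $\Phi_p=0$, the second estimate follows from the boundedness of $\cT$ and $\cT_c$. There are $\cO(h^{-1})$ other frequencies, all with $|hp|\le2$. So it suffices to show that for each of them
$$\|(T-T_c)e_p\|\le h^{-C}e^{\Phi_p/\hbar}.\eqno{(5.5)}$$
Let $u$ be as in Lemma 5.2, and let $\Pi$ be the projection onto the frequencies with $\Phi_q<0$. Since $(I-\Pi)u=(I-\Pi)Wu$, we have
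$$S:=\sup_x\|(I-\Pi)u(x)\|_{L^2({\bf T})}\le h^{-C}e^{\Phi_p/\hbar}.$$
The function $v=\Pi u$ solves
$$h^2v_{xx}=\Pi(h^2D_\sigma^2-zN_\ell)v-z\Pi N_\ell(I-\Pi)u.$$
For $x\ge\delta/2$, the real part of $h^2D_\sigma^2-zN_\ell$ is at least $c_1/2$ on the range of $\Pi$. So $G(x)=\|v(x)\|^2$ satisfies $h^2G''\ge cG-CS^2$ on $[\delta/2,\delta]$. Moreover, $G(\delta)=0$ and $G(\delta/2)\le h^{-C}$. By the maximum principle, $G\le h^{-C}e^{-c/h}+CS^2$ for $x\ge3\delta/5$. As $\Phi_p$ is bounded, the term $e^{-c/h}$ is negligible.

Thus $u=\cO(h^{-C}e^{\Phi_p/\hbar})$ in $L^2(\{x\ge3\delta/5\})$. By interior regularity the same bound, with a new $C$, holds in $H^2(\{7\delta/10\le x\le4\delta/5\})$. We cut $u$ off in this zone, which does not change its Cauchy data at $x=0$. Now (5.5) follows from (3.2) for the domain $\Omega$.
\eproof

{\it Proof of Proposition 5.1.} Put $M'=\nu_0\log(c_1/\epsilon)$. On the frequencies not annihilated by $Q$ we have $\Phi_p=-M'+o(1)$. Hence $\|WQ\|\le Ce^{-(M'-1)/\hbar}$ by (5.4). Write
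$$(\cT_c+Q)^{-1}Q-(\cT+Q)^{-1}Q=(\cT+Q)^{-1}\cdot(\cT-\cT_c)W^{-1}\cdot W(\cT_c+Q)^{-1}W^{-1}\cdot WQ.$$
By (5.4), the trace norm of this operator is at most $e^{-(M'-2)/\hbar}$. Each of the two operators on the left has trace norm at most $C/\hbar$, with $C$ independent of $\epsilon$. The inequality
$$|\det(I-A)-\det(I-B)|\le\|A-B\|_1\exp(1+\|A\|_1+\|B\|_1)$$
gives $|D-D_c|\le e^{-(M'-C)/\hbar}$. Since $\nu_0$ does not depend on $\epsilon$, we can make $M'$ as large as we wish.
\eproof

\section{Proof of Theorem 1.1}

We first dispose of large $y$. In regime (B),
$$\im\zeta=-(2\kappa)^{-2/3}\hbar^{-2}\,\im z\le\im\zeta_1-c$$
for all $p$, by the choice of $Y_1$. Lemma 2.1 gives $|f_p|\ge c$. So $T$ is invertible, by Theorem 3.3 and Lemma 2.2. For $y\ge h^{\kappa_j/2}\hbar^{-2}$ and small $h$, the point $\lambda$ lies in the region (1.3). Hence there are no eigenvalues with large real part and $y\ge Y_1-1$. The part of (1.7) with bounded real part contains finitely many eigenvalues, by (1.3) and discreteness.

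Now apply Proposition 4.3 with $I=[3Y_0/2,Y_1-1/8]$, and put
$${\mathcal R}'=\{|\re w|<1/2,\ 2Y_0<y<Y_1-1/4\},$$
$${\mathcal R}''=\{|\re w|\le1/4,\ 3Y_0\le y\le Y_1-1/2\}.$$
Let $w_i$ be the zeros of $D_c$ in ${\mathcal R}'$. By Proposition 4.3, any disc of radius $d$ contains at most $C(1+d/\hbar)$ of them. In ${\mathcal R}'$ write
$$\log|D_c|=H-\sum_iG(\cdot,w_i),$$
where $G\ge0$ is the Green function of ${\mathcal R}'$ and $H$ is harmonic. By (4.1) we have $H\le C/\hbar$. By (4.2) we have $H\ge-C/\hbar$ at the point $i(Y_1-1/2)$. Harnack's inequality then gives $H\ge-C/\hbar$ on ${\mathcal R}''$. Hence
$$\log|D_c(w)|\ge-C/\hbar-\sum_i\log^+\frac1{|w-w_i|},\qquad w\in{\mathcal R}''.$$
If $\lambda\notin\Delta(2R)$, then $|w-w_i|\ge c\hbar^2$ for all $i$. By the bound on the number of zeros in discs, the sum is then $\cO(|\log\hbar|+\hbar^{-1})$. Thus
$$|D_c(w)|\ge e^{-C/\hbar}\quad\mbox{for }w\in{\mathcal R}'',\ \lambda\notin\Delta(2R).$$
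By Proposition 5.1, $|D-D_c|<|D_c|$ on this set. So $D$ has no zeros there. By Rouch\'e's theorem, each component of $\Delta(2R)$ inside ${\mathcal R}''$ contains as many transmission eigenvalues as collar eigenvalues, that is, two for each of its discs.

As $h^{-1}$ runs over the large integers, the rectangles ${\mathcal R}''$ overlap and cover the remaining part of (1.7). Since $y_*\neq y_m$ for all $m$, a distant component lies in (1.7) if its discs have $y_m>y_*$, and is disjoint from (1.7) otherwise. The components have diameter $\cO(p^{-1/3})$. Assigning two eigenvalues to each disc, we obtain (1.8) for $L=2\pi$. Undoing the normalization gives the general case.
\eproof

{\it Proof of Corollaries 1.2 and 1.3.} Corollary 1.2 follows at once from (1.8) and the symmetry about the real axis. It shows that, for given $j$, the eigenvalues determine first $K$ and then $L$. If $n_1\equiv1$, then $\int_\Gamma\kappa\,ds=2\pi$. H\"older's inequality gives $K\le(2\pi/L)^{2/3}$, with equality only when $\kappa$ is constant. So if equality holds for one of the two media, it holds for the other, and both domains are discs of perimeter $L$.
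\eproof

\end{document}
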